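\documentclass[12pt]{amsart}

\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{mathtools,amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[margin=1.2in]{geometry}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\rn}{{\mathbb R}^n}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ms}{M_{\mathrm{s}}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\begin{document}

\title[Weighted $L\log L$ inequalities]
{On the Weights for which Maximal Operators and Singular Integrals Satisfy an $L\log L$ Inequality}
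\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B20, 42B25, 46E30}


\begin{abstract}
In \cite{CCG}, Carbery, Chang and Garnett studied the weights $w$ for which the maximal operator maps $L\log L(w)$ into $L^1(w)$. They found a condition of Muckenhoupt type for the weak-type version of this estimate, but their criterion for the strong type ranges over all linearizations of the operator. We give a necessary and sufficient condition that involves only $w$ and its averages. The estimate holds uniformly on all cubes exactly when, for every $N$, the mean of the $N$ largest dyadic averages of $w$ is bounded by a fixed multiple of $w$ outside a set of relative measure $2^{-N}$. On a single cube, the answer is a weak $L^1$ form of this condition. We also characterize the weights for Zygmund's inequality for singular integrals and for the $L(\log L)^n$ inequality for the strong maximal operator.
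\end{abstract}

\maketitle

\section{Introduction}

This paper is about the weighted form of the $L\log L$ inequality of Hardy, Littlewood and Wiener. A weight is a locally integrable function on $\rn$ that is positive almost everywhere. For $\alpha\geq1$, put $\Phi_\alpha(t):=1+t(\log^+t)^\alpha$. We ask for which weights the Hardy-Littlewood maximal operator satisfies
\begin{equation}\label{eq:main}
 \int_Q M(f\chi_Q)\,w\,dx\leq K\int_Q\Phi_\alpha(|f|)\,w\,dx .
\end{equation}
The classical case is $\alpha=1$. The question can be read in two ways. One may require \eqref{eq:main} on every cube $Q$ with the same constant. One may also fix a cube $Q_0$ and ask only that its dyadic maximal operator $M_{Q_0}$ be bounded from $L(\log L)^\alpha(w)$ to $L^1(w)$, that is,
\begin{equation}\label{eq:dyadic}
 \int_{Q_0} M_{Q_0}f\,w\,dx\leq K\int_{Q_0}\Phi_\alpha(|f|)\,w\,dx .
\end{equation}

The weights for the other two classical estimates, the weak $(1,1)$ and strong $(p,p)$ inequalities, were determined by Muckenhoupt \cite{Muc} for the maximal operator and by Hunt, Muckenhoupt and Wheeden \cite{HMW} for the Hilbert transform. The $L\log L$ estimate was taken up in 1985 by Carbery, Chang and Garnett \cite{CCG}. They showed that its weak-type version is governed by the condition
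\begin{equation}\label{eq:CCG}
 \sup_Q\frac1{w(Q)}\int_Q\exp\Big(\varepsilon\frac{\avg{w}_Q}{w}\Big)\,w\,dx<\infty
 \quad\text{for some }\varepsilon>0,
\end{equation}
where $w(Q):=\int_Qw\,dx$ and $\avg{w}_Q:=w(Q)/|Q|$. For the strong type, their criterion asks for uniform exponential integrability of $L^*w/w$ as $L$ runs over all linearizations of the maximal operator. This is the dual form of the inequality. It leaves open the problem of finding a criterion of Muckenhoupt type, stated in terms of $w$ and its averages alone.

Later work has addressed neighboring questions. Strong-type inequalities in reflexive Orlicz spaces had been characterized by Kerman and Torchinsky \cite{KT}, and weak-type inequalities for general Orlicz classes were characterized by Bagby \cite{Bag} and by Gogatishvili and Pick \cite{GP}. Recently, Wang \cite{Wang} studied the weights whose $A_p$ characteristics grow polynomially as $p\to1$, in connection with logarithmic endpoint estimates. To our knowledge, no criterion of Muckenhoupt type has been found for \eqref{eq:main} or \eqref{eq:dyadic}. One obstacle is that no strengthening of \eqref{eq:CCG} of the same form can work: we show in Proposition~\ref{prop:nobump} that the exponential may be replaced by an arbitrarily fast growing function without making the condition sufficient for \eqref{eq:main} with $\alpha=1$.

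We solve the problem, in both readings, by using several averages of $w$ at once. For $x\in Q$ and an integer $N\geq1$, let
\[
 S_{N,Q}w(x):=\sup\big(\avg{w}_{P_1}+\dots+\avg{w}_{P_N}\big),
\]
where the supremum is over $N$ distinct dyadic subcubes of $Q$ containing $x$. We write $w\in Z_\alpha$ if there is $\lambda\geq1$ such that
\begin{equation}\label{eq:Z}
 \big|\{x\in Q: S_{N,Q}w(x)>\lambda N^\alpha w(x)\}\big|\leq 2^{-N}|Q|
 \quad\text{for all cubes $Q$ and all $N\geq1$}.
\end{equation}
For an $A_1$ weight and large $\lambda$ these sets are null, so $Z_1$ may be viewed as the $A_1$ condition with exceptional sets. Our first result concerns the uniform problem.

\begin{theorem}\label{thm:uniform}
Let $\alpha\geq1$ and let $w$ be a weight on $\rn$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w\in Z_\alpha$.
\item Inequality \eqref{eq:main} holds for all $f$ and $Q$ with a single constant.
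\item $\|M\|_{L^p(w)\to L^p(w)}\lesssim(p-1)^{-\alpha}$ for $1<p\leq2$.
\item For every Calder\'on-Zygmund operator $T$ there is $K$ such that
\begin{equation}\label{eq:zygmund}
 \int_Q|T(f\chi_Q)|\,w\,dx\leq K\int_Q\Phi_\alpha(|f|)\,w\,dx
\end{equation}
for all cubes $Q$ and all bounded $f$.
\item The conclusion of \textup{(d)} holds for one Riesz transform (the Hilbert transform if $n=1$).
\end{enumerate}
\end{theorem}

On a single cube the inequality does not force any uniform behavior on subcubes. The appropriate class, $Z_\alpha^*(Q_0)$, is given in Definition~\ref{def:star}. It asks that a maximal function built from the local constants in \eqref{eq:Z} lie in weak $L^1(w)$.

\begin{theorem}\label{thm:single}
Let $\alpha\geq1$ and let $w$ be a weight, integrable on a cube $Q_0$. Then \eqref{eq:dyadic} holds for some $K$ and all $f$ if and only if $w\in Z_\alpha^*(Q_0)$. The least $K$ is comparable to $[w]_{Z^*_\alpha(Q_0)}$, with constants depending only on $n$ and $\alpha$.
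\end{theorem}

Our last result concerns the strong maximal operator $\Ms$ and the weighted forms of the two inequalities of Jessen, Marcinkiewicz and Zygmund \cite{JMZ},
\begin{gather}
 \int_R\Ms(f\chi_R)\,w\,dx\leq K\int_R\Phi_n(|f|)\,w\,dx\quad\text{for all rectangles }R,\label{eq:JMZs}\\
 w(\{\Ms f>1\})\leq K\int_{\rn}|f|\log^{n-1}(e+|f|)\,w\,dx.\label{eq:JMZw}
\end{gather}
We say that $w$ is in $Z_1$ (or $A_1$) in the variable $x_i$ if its restrictions to almost all lines parallel to the $x_i$-axis are in that class, with a common constant.

\begin{theorem}\label{thm:strong}
Let $n\geq2$. Then \eqref{eq:JMZs} holds if and only if $w$ is in $Z_1$ in each variable. This condition is also necessary for \eqref{eq:JMZw}, and it is sufficient if in addition $w$ is in $A_1$ in one of the variables.
\end{theorem}

\begin{remark}
Bagby and Kurtz \cite{BK} proved \eqref{eq:JMZw} for weights that are in $A_1$ in every variable; see also \cite{LP}. Applying Theorem~\ref{thm:strong} to the weights of Proposition~\ref{prop:example}, regarded as functions of $x_1$, shows that this hypothesis is not necessary. We do not characterize \eqref{eq:JMZw} for general weights.
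\end{remark}

Section~\ref{sec:prelim} collects standard tools, develops the new classes, and gives examples. Section~\ref{sec:nec} contains the main step, a random pruning of the dyadic tree that turns large values of $S_{N,Q}w$ into test functions, and derives the necessity statements from it. Section~\ref{sec:suf} proves the sufficiency statements.

\section{Preliminaries}\label{sec:prelim}

Cubes and rectangles are half-open and have sides parallel to the axes. The notation $X\lesssim Y$ stands for $X\leq CY$ with $C$ independent of the functions, cubes and exponents $p$ being varied. We set $\avg{f}_Q:=|Q|^{-1}\int_Qf\,dx$ and $\|g\|_{L^{1,\infty}(w)}:=\sup_{s>0}s\,w(\{|g|>s\})$. The exponent $\alpha\geq1$ is fixed.

\subsection{Maximal operators and dyadic lattices}
The functions $Mf(x)$ and $\Ms f(x)$ are the suprema of the averages of $|f|$ over the cubes and the rectangles containing $x$, respectively. If $M^{(i)}$ is the one-dimensional maximal operator in the variable $x_i$, then $\Ms f\leq M^{(1)}\cdots M^{(n)}f$, with the factors in any order. We denote by $\D(Q)$ the family of dyadic subcubes of $Q$, including $Q$, and put
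\[
 M_Qf:=\sup_{P\in\D(Q)}\avg{|f|}_P\,\chi_P .
\]
For a dyadic lattice $\D$ in the sense of \cite{LN}, the operator $M^{\D}$ is defined in the same way. By the three lattice theorem \cite{LN}, there are dyadic lattices $\D_1,\dots,\D_{3^n}$ with
\begin{equation}\label{eq:lattices}
 Mf\lesssim\sum_{i}M^{\D_i}f .
\end{equation}

\subsection{Singular integrals and extrapolation}
If $M$ is bounded on $L^2(w)$, then $w\in A_2$ \cite{Muc}. In that case every Calder\'on-Zygmund operator satisfies the Coifman-Fefferman inequality
\begin{equation}\label{eq:CF}
 \|Tf\|_{L^p(w)}\leq C\|Mf\|_{L^p(w)},\qquad f\in L^\infty_c,\quad 1<p\leq2;
\end{equation}
see \cite{CF} and \cite[Section 7.4]{Gra}. The constant can be taken independent of $p\in(1,2]$, since the underlying good-$\lambda$ inequality does not involve $p$. We also need Yano's theorem \cite{Yano} in the following form.

\begin{lemma}\label{lem:yano}
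Let $\beta>0$, and let $U$ be a sublinear operator with $\|Uf\|_{L^p(w)}\lesssim(p-1)^{-\beta}\|f\|_{L^p(w)}$ for $1<p\leq2$ and $f\in L_c^\infty$. Then, for $f\in L_c^\infty$,
\[
 \int_{\rn}(|Uf|-1)_+\,w\,dx\lesssim\int_{\rn}|f|\log^\beta(e+|f|)\,w\,dx .
\]
In particular, $\int_R|U(f\chi_R)|\,w\,dx\lesssim\int_R\Phi_\beta(|f|)\,w\,dx$ for every rectangle $R$.
\end{lemma}

\begin{proof}
Let $f_1:=f\chi_{\{|f|\leq2\}}$ and $f_j:=f\chi_{\{2^{j-1}<|f|\leq2^j\}}$ for $j\geq2$. Since $u\leq2^{-j}+2u^{1+1/j}$ for $u\geq0$, we have $(|Uf|-1)_+\leq2\sum_j|Uf_j|^{1+1/j}$. The hypothesis with $p=1+1/j$ and the bound $|f_j|^{1/j}\leq2$ give $\int|Uf_j|^{1+1/j}w\lesssim j^\beta\int|f_j|w$. Now sum over $j$.
\end{proof}

\subsection{New weight classes}
It is convenient to record all the exceptional sets in \eqref{eq:Z} in one function.

\begin{definition}
For $\lambda\geq1$ and $x\in Q$, let
\[
 \nu_{\lambda,Q}(x):=\sup\{N\geq1:S_{N,Q}w(x)>\lambda N^\alpha w(x)\},\qquad\sup\emptyset:=0 .
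\]
\end{definition}

\begin{definition}\label{def:star}
Given a cube $Q_0$, put
\[
 b_\lambda(Q):=\frac1{w(Q)}\int_{Q\cap\{w<\avg{w}_Q\}}e^{\nu_{\lambda,Q}}\,w\,dx,
 \qquad
 B_\lambda:=\sup_{Q\in\D(Q_0)}b_\lambda(Q)\chi_Q .
\]
We write $w\in Z^*_\alpha(Q_0)$ if $B_\lambda\in L^{1,\infty}(w)$ for some $\lambda\geq1$, and we set
\[
 [w]_{Z^*_\alpha(Q_0)}:=\inf\{\lambda\geq1:\|B_\lambda\|_{L^{1,\infty}(w)}\leq5w(Q_0)\}.
\]
\end{definition}

\begin{lemma}\label{lem:basic}
Let $\lambda\geq1$ and let $m,N$ be positive integers. On every cube $Q$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\nu_{\lambda,Q}\geq N$ if and only if $S_{N,Q}w>\lambda N^\alpha w$;
\item $m\,\nu_{m^\alpha\lambda,Q}\leq\nu_{\lambda,Q}$;
\item $\avg{w}_Q\leq\lambda(\nu_{\lambda,Q}+1)^\alpha w$.
\end{enumerate}
Moreover, \eqref{eq:Z} implies $\avg{\exp\nu_{2^\alpha\lambda,Q}}_Q\leq4$ for all $Q$. Conversely, if $\avg{\exp\nu_{\lambda,Q}}_Q\leq D$ for all $Q$, then $w\in Z_\alpha$ with a constant depending only on $\lambda$, $D$ and $\alpha$.
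\end{lemma}

\begin{proof}
The sums $S_{N,Q}w$ increase with $N$. The means $S_{N,Q}w/N$ decrease, as one sees by discarding the smallest term. Since $\alpha\geq1$, the second fact gives (i). If $S_{N,Q}w>m^\alpha\lambda N^\alpha w$, then $S_{mN,Q}w>\lambda(mN)^\alpha w$, which gives (ii). For (iii), use $\avg{w}_Q\leq S_{N,Q}w$ with $N=\nu_{\lambda,Q}+1$.

By (i) and (ii), condition \eqref{eq:Z} gives $|\{\nu_{2^\alpha\lambda,Q}\geq N\}|\leq4^{-N}|Q|$, and $\sum_{N\geq0}(e/4)^N\leq4$. Conversely, (ii) and Chebyshev's inequality give $|\{\nu_{m^\alpha\lambda,Q}\geq N\}|\leq De^{-mN}|Q|$. This is at most $2^{-N}|Q|$ for all $N\geq1$ once $m$ is large.
\end{proof}

The weak $L^1$ condition improves to an $L^1$ condition when $\lambda$ is increased. The device of passing to a power less than one, by Kolmogorov's inequality, is used for a weak $L^1$ Muckenhoupt condition by Sweeting \cite[Lemma 2.3]{Swe}.

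\begin{lemma}\label{lem:kolmogorov}
If $\|B_\lambda\|_{L^{1,\infty}(w)}\leq Dw(Q_0)$, then $\int_{Q_0}B_{2^\alpha\lambda}\,w\,dx\leq2\sqrt D\,w(Q_0)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic}(ii) and the Cauchy-Schwarz inequality give $B_{2^\alpha\lambda}\leq B_\lambda^{1/2}$, and
\[
 \int_{Q_0}B_\lambda^{1/2}w\,dx\leq w(Q_0)\int_0^\infty\min(1,Ds^{-2})\,ds=2\sqrt D\,w(Q_0).\qedhere
\]
\end{proof}

We now test condition \eqref{eq:Z} on a family of weights on $\mathbb R$. Let $1=a_0\geq a_1\geq\dots>0$, put $a_k:=2^{k/2}$ for $k<0$, and define
\begin{equation}\label{eq:ex}
 w(x):=a_k\quad\text{for }2^{-k}\leq|x|<2^{1-k},\quad k\in\mathbb Z .
\end{equation}
Suppose that $a_j\leq Da_{j+1}$ for all $j$. If $x$ is as in \eqref{eq:ex} and $P\ni x$ is an interval with $2^{-j-1}<|P|\leq2^{-j}$, then
\begin{equation}\label{eq:exavg}
 \avg{w}_P\leq C_D\,a_{\min(j,k)} .
\end{equation}
Indeed, $a_{i+1}\leq\sqrt2\,a_i$ for all $i$. For $j>k$ the weight takes only the values $a_{k-1},a_k,a_{k+1}$ on $P$. For $j\leq k$ we have $w(P)\leq\sum_{i\geq j-1}2^{1-i}a_i\lesssim2^{-j}a_{j-1}$.

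\begin{proposition}\label{prop:example}
The weight \eqref{eq:ex} is in $Z_1$ if and only if $a_0+\dots+a_k\lesssim(k+1)a_k$ for $k\geq0$. In particular, $a_k=(k+1)^{-\beta}$ gives a weight in $Z_1\setminus A_1$ for $0<\beta<1$, and a weight outside $Z_1$ for $\beta\geq1$.
\end{proposition}

\begin{proof}
Assume \eqref{eq:Z}, and take $Q=[0,2)$ and $N=k+2$. The exceptional set is too small to cover $[2^{-k},2^{1-k})$. Each point of this interval lies in $[0,2^{1-j})$ for $0\leq j\leq k$, and the average of $w$ there is at least $a_j/2$. Hence $a_0+\dots+a_k\leq2\lambda(k+2)a_k$.

Conversely, the stated condition implies $a_m+\dots+a_k\lesssim(k-m+1)a_k$ for all integers $m\leq k$. This follows from monotonicity if $m\geq0$ or $k\leq0$, and from $\sum_{j<0}a_j\leq3a_0$ otherwise. In particular \eqref{eq:exavg} applies. Let $x\in Q$ be as in \eqref{eq:ex}, and let $d$ be the number of $P\in\D(Q)$ with $x\in P$ and $|P|>2^{-k-1}$. Then $S_{N,Q}w(x)\leq C(N+d)w(x)$, and $|x|<2^{3-d}|Q|$ if $d\geq1$. So $S_{N,Q}w(x)>6CNw(x)$ forces $d>5N$, and the set of such $x$ has measure at most $2^{3-5N}|Q|\leq2^{-N}|Q|$.
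\end{proof}

\begin{proposition}\label{prop:nobump}
For every nondecreasing $\psi:[0,\infty)\to[0,\infty)$ there is a weight $w\notin Z_1$ on $\mathbb R$ such that the averages of $\psi(\avg{w}_Q/w)$ over $Q$, with respect to both $dx$ and $w\,dx$, are bounded uniformly in $Q$.
\end{proposition}

\begin{proof}
Let $C_2$ be the constant in \eqref{eq:exavg} for $D=2$. Choose integers $d_i\geq1$ with $2^{d_i}\geq2^i\psi(C_22^i)$. Whenever $m$ is a power of $3$, enlarge $d_m$ so that $d_m\geq d_{m+1}+\dots+d_{2m}$. Put $k_0:=0$, $k_m:=d_1+\dots+d_m$, and $a_k:=2^{-m}$ for $k_m\leq k<k_{m+1}$. If $m$ is a power of $3$ and $k=k_{2m}$, then $k\leq2k_m$, so the mean of $a_0,\dots,a_k$ is at least $2^{m-1}a_k$. Thus $w\notin Z_1$.

Let $2^{-j-1}<|Q|\leq2^{-j}$ and write $a_{\max(j,0)}=2^{-m}$. Let $x\in Q$ be as in \eqref{eq:ex}. By \eqref{eq:exavg}, we have $\avg{w}_Q/w(x)\leq2C_2$ unless $k_{m+r}\leq k<k_{m+r+1}$ for some $r\geq2$. In that case the ratio is at most $C_22^r$ and $k-j\geq d_{m+r}$, so these points have measure at most $2^{3-d_{m+r}}|Q|$. Summing over $r$ bounds the Lebesgue average by $\psi(2C_2)+8$. The weighted average exceeds the Lebesgue average by at most $\psi(1)$, as one sees by treating $\{w<\avg{w}_Q\}$ and its complement separately.
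\end{proof}

\section{Necessary Conditions}\label{sec:nec}

Only multiples of characteristic functions are needed in this section. With $f=e^s\chi_Y$, inequality \eqref{eq:dyadic} becomes
\begin{equation}\label{eq:restricted}
 \int_{Q_0}M_{Q_0}\chi_Y\,w\,dx\leq K\big(e^{-s}w(Q_0)+s^\alpha w(Y)\big),
 \qquad Y\subset Q_0,\quad s\geq1 .
\end{equation}
Taking $f=1$ in \eqref{eq:dyadic} shows that $K\geq1$, and we assume this throughout. The following lemma produces the sets $Y$. It loses a factor exponential in $N$, which the term $e^{-s}$ will absorb.

\begin{lemma}\label{lem:prune}
Let $Q$ be a cube, $N\geq1$, $t>0$, and let $A\subset\{x\in Q:S_{N,Q}w(x)>2Nt\}$ be measurable. There is a measurable set $Y\subset A$ such that
\[
 w(A)\leq2^{nN+1}w(Y)\qquad\text{and}\qquad\int_QM_Q\chi_Y\,w\,dx\geq\tfrac12Nt\,|Y| .
\]
\end{lemma}

\begin{proof}
Call $P\in\D(Q)$ \emph{heavy} if its generation is at most $d$ and $\avg{w}_P>t$. Let $F$ be the set of points at which $\sum_{P\text{ heavy}}\avg{w}_P\chi_P>Nt$. In a sum of $N$ averages, those not exceeding $t$ contribute at most $Nt$. Hence each point of $A$ lies in $F$ for all large $d$. We fix $d$ so that $w(A\cap F)\geq w(A)/2$.

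Call a heavy cube \emph{marked} if the averages of $w$ over the heavy cubes strictly containing it add up to at most $Nt$. For $x\in F$, the marked cubes containing $x$ form a chain $P_1\supsetneq\dots\supsetneq P_m$, and they are the $m$ largest heavy cubes containing $x$. We have
\begin{equation}\label{eq:chain}
 m\leq N\qquad\text{and}\qquad\avg{w}_{P_1}+\dots+\avg{w}_{P_m}>Nt .
\end{equation}
The first inequality holds because the first $m-1$ averages each exceed $t$ and add up to at most $Nt$. If the second failed, then $x\in F$ would lie in a further heavy cube, and the largest such cube would be marked. By \eqref{eq:chain}, $P_m$ is contained in $F$ and contains no other marked cube. So $F$ is the disjoint union of the cubes $P_m$ that arise in this way.

For each marked cube $P$, choose one of its $2^n$ children $P'$ uniformly at random, independently of the other choices. Say that $P$ \emph{survives} if $P\subset G'$ for every marked $G\supsetneq P$. For surviving $P$, put $E_P:=P$ if $P$ contains no other marked cube, and $E_P:=P\setminus P'$ otherwise. These sets are pairwise disjoint: if $P\subsetneq G$ both survive, then $P\subset G'$ and $E_G=G\setminus G'$.

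Let $Y$ be the set of $x\in A\cap F$ such that $x\in P_i'$ for every cube $P_i$ in the chain of $x$. Each point of $A\cap F$ lies in $Y$ with probability $2^{-nm}\geq2^{-nN}$. We may therefore fix a choice of children for which $w(Y)\geq2^{-nN-1}w(A)$. Then
\[
 \int_QM_Q\chi_Y\,w\,dx\geq\sum_{P\text{ survives}}\avg{\chi_Y}_P\,w(E_P)=\int_Yh\,dx,
 \qquad h:=\sum_{P\text{ survives}}\frac{w(E_P)}{|P|}\chi_P .
\]
Let $x\in Y$. All the cubes in its chain survive. For $i<m$, either $P_i'=P_{i+1}$, or $P_i'$ lies strictly between two consecutive heavy cubes and so has average at most $t$. In both cases $\avg{w}_{P_i'}\leq\avg{w}_{P_{i+1}}$. Therefore
\[
 h(x)=\sum_{i<m}\big(\avg{w}_{P_i}-2^{-n}\avg{w}_{P_i'}\big)+\avg{w}_{P_m}
 \geq(1-2^{-n})\sum_{i\leq m}\avg{w}_{P_i}>\tfrac12Nt .\qedhere
\]
\end{proof}

The threshold $t$ in Lemma~\ref{lem:prune} is constant, whereas the threshold in \eqref{eq:Z} depends on $w(x)$. We therefore work on one level set of $w$ at a time. For $k\in\mathbb Z$, let
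\[
 L_k(Q):=\{x\in Q:2^{-k}\avg{w}_Q\leq w(x)<2^{1-k}\avg{w}_Q\}.
\]
If $t:=2^{-k-1}\lambda N^{\alpha-1}\avg{w}_Q$, then
\begin{equation}\label{eq:t}
 2Nt\leq\lambda N^\alpha w<4Nt\quad\text{on }L_k(Q).
\end{equation}

\begin{lemma}\label{lem:level}
Assume \eqref{eq:restricted}, and let $\lambda:=16(n+4)^\alpha K$. For all pairwise disjoint cubes $Q_j\in\D(Q_0)$, all $k\in\mathbb Z$ and all $N\geq1$,
\[
 \sum_jw\big(L_k(Q_j)\cap\{\nu_{\lambda,Q_j}\geq N\}\big)\leq e^{-2N}w(Q_0).
\]
\end{lemma}

\begin{proof}
Let $A_j:=L_k(Q_j)\cap\{\nu_{\lambda,Q_j}\geq N\}$, and let $t_j$ be the number in \eqref{eq:t} for $Q_j$. By Lemma~\ref{lem:basic}(i), $S_{N,Q_j}w>2Nt_j$ on $A_j$. Let $Y_j\subset A_j$ be given by Lemma~\ref{lem:prune}, and put $Y:=\bigcup_jY_j$ and $s:=(n+4)N$. By \eqref{eq:t},
\[
 \int_{Q_0}M_{Q_0}\chi_Y\,w\,dx\geq\sum_j\tfrac12Nt_j|Y_j|\geq\tfrac18\lambda N^\alpha w(Y)=2Ks^\alpha w(Y).
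\]
Comparison with \eqref{eq:restricted} gives $w(Y)\leq e^{-s}w(Q_0)$. Hence
\[
 \sum_jw(A_j)\leq2^{nN+1}e^{-(n+4)N}w(Q_0)\leq e^{-2N}w(Q_0).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sumlevels}
Suppose that, for some $\lambda\geq1$ and all $Q$, $k$ and $N$,
\begin{equation}\label{eq:level}
 w\big(L_k(Q)\cap\{\nu_{\lambda,Q}\geq N\}\big)\leq e^{-2N}w(Q).
\end{equation}
Then $w\in Z_\alpha$, with a constant depending only on $\lambda$ and $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:level}, $|L_k(Q)\cap\{\nu_{\lambda,Q}\geq N\}|\leq2^ke^{-2N}|Q|$. In particular, $\nu_{\lambda,Q}$ is finite almost everywhere. By Lemma~\ref{lem:basic}(iii), the set $\{\nu_{\lambda,Q}=N\}$ meets $L_k(Q)$ only if $2^{k-1}<\lambda(N+1)^\alpha$. Summing over these $k$ gives
\[
 |\{\nu_{\lambda,Q}=N\}|\leq4\lambda(N+1)^\alpha e^{-2N}|Q|,\qquad N\geq1 .
\]
Thus $\avg{\exp\nu_{\lambda,Q}}_Q\leq C_\alpha\lambda$, and Lemma~\ref{lem:basic} applies.
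\end{proof}

\begin{theorem}\label{thm:necM}
If \eqref{eq:restricted} holds on $Q_0$, then $[w]_{Z_\alpha^*(Q_0)}\leq16(2n+8)^\alpha K$. If it holds on every cube with the same $K$, then $w\in Z_\alpha$ with a constant depending only on $K$, $n$ and $\alpha$.
\end{theorem}

\begin{proof}
The second assertion follows from Lemma~\ref{lem:level}, applied to the family $\{Q_0\}$, and Lemma~\ref{lem:sumlevels}. For the first, let $\lambda$ and $\{Q_j\}$ be as in Lemma~\ref{lem:level}. For each $k\geq1$,
\[
 \sum_j\int_{L_k(Q_j)}e^{\nu_{\lambda,Q_j}}w\,dx\leq\Big(1+\sum_{N\geq1}e^{-N}\Big)w(Q_0)\leq2w(Q_0),
\]
while $\sum_jw(L_k(Q_j))\leq2^{1-k}w(Q_0)$ by the definition of $L_k$. The sets $L_k(Q_j)$ with $k\geq1$ partition $Q_j\cap\{w<\avg{w}_{Q_j}\}$. So Lemma~\ref{lem:basic}(ii) and the Cauchy-Schwarz inequality give
\[
 \sum_jb_{2^\alpha\lambda}(Q_j)\,w(Q_j)\leq\sum_{k\geq1}(2\cdot2^{1-k})^{1/2}w(Q_0)\leq5w(Q_0).
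\]
Given $s>0$, apply this to the maximal cubes of $\D(Q_0)$ with $b_{2^\alpha\lambda}(Q)>s$. Their union is $\{B_{2^\alpha\lambda}>s\}$, so $s\,w(\{B_{2^\alpha\lambda}>s\})\leq5w(Q_0)$.
\end{proof}

For a singular integral, different branches of the pruned tree may cancel one another. Random signs remove this interaction.

\begin{theorem}\label{thm:necR}
If a Riesz transform $T$ satisfies \eqref{eq:zygmund} for all cubes and all bounded $f$, then $w\in Z_\alpha$.
\end{theorem}

\begin{proof}
We may assume that $K\geq1$ and that $T$ has kernel $\kappa(x-y)$, where $\kappa(x)=c_nx_1|x|^{-n-1}$.

We first show that $w(G)\gtrsim w(Q)$ for every second-generation cube $G\in\D(Q)$. If $G$ and $G^*$ are two such cubes with different projections on the $x_1$-axis, then $\kappa(x-y)$ has constant sign on $G^*\times G$, and $|T\chi_G|\geq c$ almost everywhere on $G^*$, with $c=c(n)>0$. Testing \eqref{eq:zygmund} on $u\chi_G$ gives
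\[
 cu\,w(G^*)\leq K\big(w(Q)+\Phi_\alpha(u)w(G)\big).
\]
If $w(G^*)\geq\delta w(Q)$, the choice $u=2K/(c\delta)$ yields $w(G)\geq w(Q)/\Phi_\alpha(u)$. Some $G^*$ has this property with $\delta=4^{-n}$, and every $G$ is reached from it in at most two such steps.

For a child $P'$ of a cube $P$, let $P''$ be the other child of $P$ that is a translate of $P'$ in the $x_1$-direction. Let $\eta_P$ be the sign of $\kappa(x-y)$ on $P''\times P'$. There is a child of $P''$ on which $|\kappa(\cdot-y)|\gtrsim|P|^{-1}$ for all $y\in P'$. By the previous paragraph, there is $\gamma\in(0,1]$, independent of $P$, such that
\begin{equation}\label{eq:kernel}
 \eta_P\int_{P''}T\chi_X\,w\,dx\geq\gamma\avg{w}_P|X|\quad\text{for all measurable }X\subset P' .
\end{equation}

We now prove \eqref{eq:level} with $\lambda:=8(n+4)^\alpha K/\gamma$. Let $A:=L_k(Q)\cap\{\nu_{\lambda,Q}\geq N\}$ and let $t$ be as in \eqref{eq:t}. Take the set $F$, the marked cubes and the random children from the proof of Lemma~\ref{lem:prune}. Attach to the marked cubes independent uniform signs $\varepsilon_P$, independent of the children, and put
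\[
 g:=\sum_{P\text{ survives}}\varepsilon_P\eta_P\chi_{P''} .
\]
Since $P''\subset E_P$, we have $|g|\leq1$.

The children $U$ of the last cubes of the chains partition $F$. If $P_1,\dots,P_m$ is the chain containing $U$, let $\xi_U$ be the indicator of the event that $U\subset P_i'$ and $\varepsilon_{P_i}=1$ for all $i\leq m$. Then $\E\,\xi_U\geq2^{-(n+1)N}$. Define a random set $Y$ by $\chi_Y:=\sum_U\xi_U\chi_{A\cap U}$, so that
\[
 \E\,w(Y)\geq2^{-(n+1)N-1}w(A).
\]
Each $T\chi_{A\cap U}$ is in $L^1(Q,w)$ by hypothesis. We may therefore expand
\[
 \E\int_Qg\,T\chi_Y\,w\,dx
 =\sum_U\sum_{P\text{ marked}}\E\Big[\xi_U\,\mathbf 1_{\{P\text{ survives}\}}\,\varepsilon_P\eta_P\int_{P''}T\chi_{A\cap U}\,w\,dx\Big],
\]
where both sums are finite. If $P$ is not in the chain of $U$, then $\varepsilon_P$ is independent of the other factors and the term vanishes. If $P$ is in that chain and $\xi_U=1$, then $P$ survives, $\varepsilon_P=1$ and $U\subset P'$. So \eqref{eq:kernel}, \eqref{eq:chain} and \eqref{eq:t} give, with $s:=(n+4)N$,
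\[
 \E\int_Q|T\chi_Y|\,w\,dx\geq\gamma Nt\,\E|Y|\geq\tfrac14\gamma\lambda N^\alpha\,\E\,w(Y)=2Ks^\alpha\,\E\,w(Y).
\]
By \eqref{eq:zygmund} for $e^s\chi_Y$, the left side is at most $K(e^{-s}w(Q)+s^\alpha\E\,w(Y))$. Hence $\E\,w(Y)\leq e^{-s}w(Q)$, and
\[
 w(A)\leq2^{(n+1)N+1}e^{-(n+4)N}w(Q)\leq e^{-2N}w(Q).
\]
Lemma~\ref{lem:sumlevels} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:necS}
Each of \eqref{eq:JMZs} and \eqref{eq:JMZw} implies that $w$ is in $Z_1$ in each variable.
\end{theorem}

\begin{proof}
We treat the first variable and write points of $\rn$ as $(x,y)\in\mathbb R\times\mathbb R^{n-1}$. By the vector-valued Lebesgue differentiation theorem, for almost every $y_0$ the function $v:=w(\cdot,y_0)$ is a weight on $\mathbb R$, and
\begin{equation}\label{eq:blowup}
 w(x,y_0+\varepsilon z)\to v(x)\quad\text{in }L^1_{loc}(dx\,dz)\text{ as }\varepsilon\to0 .
\end{equation}
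Fix such a $y_0$, an interval $I$, a measurable set $Y\subset I$ and $s\geq1$. By Theorem~\ref{thm:necM}, it is enough to prove
\begin{equation}\label{eq:slice}
 \int_IM_I\chi_Y\,v\,dx\lesssim e^{-s}v(I)+s\,v(Y)
\end{equation}
with a constant depending only on $K$ and $n$.

Assume \eqref{eq:JMZs}. Let $R:=I\times(y_0+\varepsilon[0,1)^{n-1})$, and let $f$ be $e^{ns}$ times the characteristic function of $Y\times(y_0+\varepsilon[0,e^{-s})^{n-1})$. For $z\in[e^{-s},1)^{n-1}$,
\[
 \Ms f(x,y_0+\varepsilon z)\geq\frac{e^sM_I\chi_Y(x)}{z_1\cdots z_{n-1}} .
\]
Insert this in \eqref{eq:JMZs}, divide by $\varepsilon^{n-1}$, and use \eqref{eq:blowup}. The result is
\[
 e^ss^{n-1}\int_IM_I\chi_Y\,v\,dx\leq K\big(v(I)+e^s(ns)^nv(Y)\big),
\]
which implies \eqref{eq:slice}.

Assume \eqref{eq:JMZw}, and let $f$ be $e^{2s}$ times the characteristic function of $Y\times(y_0+\varepsilon[0,1)^{n-1})$. Then $\Ms f(x,y_0+\varepsilon z)>1$ on the bounded set where $x\in I$, all $z_i\geq1$, and $z_1\cdots z_{n-1}<e^{2s}M_I\chi_Y(x)$. For $u\geq e^s$,
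\[
 |\{z\in[1,\infty)^{n-1}:z_1\cdots z_{n-1}<u\}|=\int_0^{\log u}\frac{e^\tau\tau^{n-2}}{(n-2)!}\,d\tau\gtrsim u\,s^{n-2}.
\]
Passing to the limit as before, we obtain
\[
 e^{2s}s^{n-2}\int_{\{M_I\chi_Y>e^{-s}\}}M_I\chi_Y\,v\,dx\lesssim e^{2s}s^{n-1}v(Y).
\]
The rest of $I$ contributes at most $e^{-s}v(I)$ to the left side of \eqref{eq:slice}.
\end{proof}

\section{Sufficiency}\label{sec:suf}

We begin with a single cube. Together with Theorem~\ref{thm:necM}, the next result proves Theorem~\ref{thm:single}. As in \cite{CCG}, we linearize the maximal operator and estimate the adjoint on $w$.

\begin{theorem}\label{thm:sufsingle}
If $\lambda_0\geq1$ and $\|B_{\lambda_0}\|_{L^{1,\infty}(w)}\leq Dw(Q_0)$, then \eqref{eq:dyadic} holds with $K\leq C_\alpha\lambda_0(1+\sqrt D)$.
\end{theorem}

\begin{proof}
Put $\lambda:=2^\alpha\lambda_0$. By monotone convergence we may assume that $f\geq0$ is bounded and that the supremum defining $M_{Q_0}f$ is restricted to finitely many cubes $P$. It then equals $\sum_P\avg{f}_P\chi_{E_P}$ for some pairwise disjoint sets $E_P\subset P$, and its integral against $w$ is $\int fh\,dx$, where
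\[
 h:=\sum_P\theta_P\avg{w}_P\chi_P,\qquad\theta_P:=\frac{w(E_P)}{w(P)}\in[0,1].
\]
We control $h$ by the two functions
\[
 \Theta:=\sum_P\theta_P\chi_P,\qquad V:=\sum_P\theta_P\,e^{\nu_{\lambda,P}}\chi_{P\cap\{w<\avg{w}_P\}} .
\]
For each $G\in\D(Q_0)$ we have $\sum_{P\subset G}\theta_Pw(P)\leq w(G)$. Using this $m$ times,
\[
 \int_{Q_0}\Theta^mw\,dx\leq m!\sum_{P_1\supset\dots\supset P_m}\theta_{P_1}\cdots\theta_{P_m}w(P_m)\leq m!\,w(Q_0).
\]
Also, $\int Vw\,dx=\sum_Pw(E_P)b_\lambda(P)\leq\int B_\lambda w\,dx$. With Lemma~\ref{lem:kolmogorov}, these estimates give
\begin{equation}\label{eq:ThetaV}
 \int_{Q_0}e^{\Theta/2}w\,dx\leq2w(Q_0),\qquad\int_{Q_0}Vw\,dx\leq2\sqrt D\,w(Q_0).
\end{equation}

Fix $N\geq1$ and $x\in Q_0$, and let $t:=\lambda N^{\alpha-1}w(x)$. We sort the cubes $P\ni x$ into three groups.

The cubes with $\avg{w}_P\leq t$ contribute at most $t\,\Theta(x)$ to $h(x)$.

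Next, consider the cubes with $\avg{w}_P>t$ and $\nu_{\lambda,P}(x)<N$. If there are any, let $G$ be the largest. They all belong to $\D(G)$, and $S_{N,G}w(x)\leq Nt$. So there are fewer than $N$ of them, and they contribute at most $Nt$.

The remaining cubes satisfy $\avg{w}_P>t\geq w(x)$ and $\nu_{\lambda,P}(x)\geq N$. By Lemma~\ref{lem:basic}(iii),
\[
 \avg{w}_P\leq C_\alpha\lambda\,e^{\nu_{\lambda,P}(x)/2}w(x)\leq C_\alpha\lambda\,e^{-N/2}e^{\nu_{\lambda,P}(x)}w(x).
\]

Adding the three contributions, we find
\[
 h\leq\lambda\big(N^{\alpha-1}\Theta+N^\alpha+C_\alpha e^{-N/2}V\big)w .
\]
Let $\varphi:=h/(3\lambda w)$. If $\varphi>N^\alpha$, then $\Theta>N$ or $C_\alpha V>e^{N/2}$. So \eqref{eq:ThetaV} gives
\[
 w(\{\varphi>N^\alpha\})\lesssim(1+\sqrt D)\,e^{-N/2}w(Q_0),\qquad N\geq1,
\]
and hence $\int\varphi\exp(\varphi^{1/\alpha}/4)\,w\,dx\lesssim(1+\sqrt D)w(Q_0)$. Finally, by comparing $f$ with $\exp(\varphi^{1/\alpha}/4)$, we see that
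\[
 f\varphi\leq4^\alpha f(\log^+f)^\alpha+\varphi\exp(\varphi^{1/\alpha}/4).
\]
Since $\int fh\,dx=3\lambda\int f\varphi\,w\,dx$, the theorem follows.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:single} allows $w$ to vanish on part of $Q_0$, provided that $f$ vanishes there too and cubes with $w(Q)=0$ are ignored. The theorem therefore also decides \eqref{eq:main} on a single cube $Q$. Indeed, choose $Q_i\in\D_i$ containing $Q$. By \eqref{eq:lattices}, $M(f\chi_Q)$ is comparable on $Q$ to $\sum_iM_{Q_i}(f\chi_Q)$. So \eqref{eq:main} holds on $Q$ if and only if $w\chi_Q\in Z_\alpha^*(Q_i)$ for each $i$.
\end{remark}

We turn to the uniform problem. The passage between (b) and (c) in Theorem~\ref{thm:uniform} is an extrapolation argument of a familiar kind. The link between logarithmic estimates and growth as $p\to1$ goes back to \cite{Yano} and, for weights, to \cite{CCG}.

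\begin{theorem}\label{thm:sufuniform}
If $w$ satisfies \eqref{eq:Z}, then
\[
 \|Mf\|_{L^p(w)}\leq C_{n,\alpha}\,\lambda\,(p-1)^{-\alpha}\|f\|_{L^p(w)},\qquad1<p\leq2 .
\]
\end{theorem}

\begin{proof}
Since $w<\avg{w}_Q$ on the domain of integration in Definition~\ref{def:star}, Lemma~\ref{lem:basic} gives
\[
 b_{2^\alpha\lambda}(Q)\leq\avg{\exp\nu_{2^\alpha\lambda,Q}}_Q\leq4
\]
for every cube. By Theorem~\ref{thm:sufsingle}, inequality \eqref{eq:dyadic} holds on every cube with $K=C_\alpha\lambda$.

Let $\D$ be a dyadic lattice, $0\leq f\in L_c^\infty$ and $s>0$. On each maximal cube $Q\in\D$ with $\avg{f}_Q>s$ we have $M^\D f=M_Qf>s$. Applying \eqref{eq:dyadic} to $2Kf/s$ gives
\[
 \int_QM^\D f\,w\,dx\leq\frac s2\,w(Q)+K\int_Qf\Big(\log^+\frac{2Kf}s\Big)^\alpha w\,dx .
\]
The first term on the right is at most half of the left side, which is finite. Absorbing it and summing over $Q$, we get
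\[
 \int_{\{M^\D f>s\}}M^\D f\,w\,dx\leq2K\int_{\rn}f\Big(\log^+\frac{2Kf}s\Big)^\alpha w\,dx .
\]
Multiply by $(p-1)s^{p-2}$ and integrate over $s>0$. Since
\[
 \int_0^1u^{p-2}\log^\alpha(1/u)\,du=\Gamma(\alpha+1)(p-1)^{-\alpha-1},
\]
the result is
\[
 \int_{\rn}(M^\D f)^pw\,dx\leq(2K)^p\,\Gamma(\alpha+1)\,(p-1)^{-\alpha}\int_{\rn}f^pw\,dx .
\]
The theorem follows from \eqref{eq:lattices} and monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Theorem~\ref{thm:sufuniform} shows that (a) implies (c). If (c) holds, then by \eqref{eq:CF} every Calder\'on-Zygmund operator obeys the same $L^p(w)$ bounds. Lemma~\ref{lem:yano} then gives (d), and with monotone convergence it gives (b). Clearly (d) implies (e). Finally, (b) implies (a) by Theorem~\ref{thm:necM}, because $M_Qf\leq M(f\chi_Q)$, and (e) implies (a) by Theorem~\ref{thm:necR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
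Necessity is Theorem~\ref{thm:necS}. Suppose that $w$ is in $Z_1$ in each variable. By monotone convergence it is enough to consider $f\in L_c^\infty$. Theorem~\ref{thm:sufuniform} and Fubini's theorem show that each $M^{(i)}$ has norm $O((p-1)^{-1})$ on $L^p(w)$ for $1<p\leq2$. So $\Ms$ has norm $O((p-1)^{-n})$, and Lemma~\ref{lem:yano} gives \eqref{eq:JMZs}.

Suppose also that $w$ is in $A_1$ in one variable, say $x_1$. Then $M^{(1)}$ is of weak type $(1,1)$ with respect to $w$, by \cite{Muc} and Fubini's theorem. Put $g:=M^{(2)}\cdots M^{(n)}(2f)$. We have $2\Ms f\leq M^{(1)}g\leq1+M^{(1)}((g-1)_+)$. Lemma~\ref{lem:yano} with $\beta=n-1$ therefore gives
\[
 w(\{\Ms f>1\})\lesssim\int_{\rn}(g-1)_+\,w\,dx\lesssim\int_{\rn}|f|\log^{n-1}(e+|f|)\,w\,dx,
\]
which is \eqref{eq:JMZw}.
\end{proof}

\end{document}
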